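\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\title[Equivalence of heat kernels]{Equivalence of heat kernels under compact perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Fraas, Krej\v{c}i\v{r}\'ik and Pinchover that subcritical operators with the same principal part and principal eigenvalue have comparable heat kernels if they agree outside a compact set. In the symmetric case we give a necessary and sufficient condition for its conclusion, and we verify this condition on regular coverings of compact manifolds. The same method proves a conjecture of Tang on first return probabilities on vertex-transitive graphs.
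\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\mu)$ be a connected non-compact weighted manifold, and let $P=-\Delta_\mu+U$ be a nonnegative Schr\"odinger operator with a smooth potential. Write $p_t(x,y)$ for its minimal heat kernel and $\lambda_0(P)$ for the bottom of its spectrum. The operator $P$ is \emph{subcritical} if $\int_1^\infty p_t(x,x)\,dt<\infty$. Given $V\in C_0^\infty(M)$, let $p^V_t$ be the heat kernel of $P+V$. We ask when
\begin{equation}\label{equiv}
p^V_t(x,y)\simeq p_t(x,y)\qquad\text{for all }x,y\in M\text{ and }t>0.
\end{equation}
No rescaling of time or distance is allowed here, so \eqref{equiv} does not follow from the usual two-sided Gaussian bounds.

M. Fraas, D. Krej\v{c}i\v{r}\'ik and Y. Pinchover \cite{FKP} raised the following conjecture, which we take in the form of \cite[Conjecture 1.1]{GP}. If two subcritical elliptic operators have the same principal part and the same $\lambda_0$, and coincide outside a compact set, then their heat kernels are comparable. For symmetric operators this is the question \eqref{equiv}. Since \eqref{equiv} is unchanged when a constant is added to $P$, the natural hypothesis is subcriticality at the bottom of the spectrum, and we normalize $\lambda_0(P)=0$. We call such a subcritical operator \emph{stable} if \eqref{equiv} holds whenever $P+V$ is subcritical.

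For the Laplacian in $\mathbb R^n$, the estimate \eqref{equiv} was studied by means of the explicit Gaussian kernel (see \cite{Zh,BDS}). The closest general result is due to D. Ganguly and Y. Pinchover \cite{GP}. They assumed that, at some point $o$ and for large $t$,
\begin{equation}\label{doubling}
p_{t/2}(o,o)\le Cp_t(o,o).
\end{equation}
They obtained \eqref{equiv} for small $V$, for nonnegative $V$, and for those $V$ for which $P+V$ is subcritical and also satisfies \eqref{doubling}. Condition \eqref{doubling} excludes every superpolynomial decay, such as the one that A. Grigor'yan and P. S\"urig \cite{GS} found on models with two ends. We borrow two tools from \cite{GS}: the $h$-\emph{transform}, that is, the passage to the measure $h^2d\mu$, and models with one large end and one thin end.

In Section \ref{seccrit} we characterize stability. Set $a(t)=p_{t+1}(o,o)$. By \textbf{Theorem \ref{thmcrit}}, the operator $P$ is stable if and only if
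\begin{equation}\label{C}
\lim_{T\to\infty}\limsup_{t\to\infty}\frac1{a(t)}\int_T^{t/T}a(s)a(t-s)\,ds=0.
\end{equation}
In particular, \eqref{doubling} for $P$ alone is sufficient. So are the rough bounds $ce^{-Ct^\beta}\le a(t)\le Ct^{-1/(1-\beta)}$ with $0<\beta<1$.

In Section \ref{secmodel} we show that the conjecture is false. \textbf{Theorem \ref{thmmodel}} gives, in every dimension $n\ge2$, a non-parabolic manifold of bounded geometry with $\lambda_0(-\Delta)=0$ on which \eqref{equiv} fails for $P=-\Delta$ and \emph{every} nonzero $V\in C_0^\infty(M)$ of constant sign.

In Section \ref{seccover} we show that periodicity rules out such examples. According to \textbf{Theorem \ref{thmcover}}, on a regular covering of a compact manifold every periodic subcritical $P$ with $\lambda_0(P)=0$ is stable. Nothing is assumed about the deck group. By contrast, \eqref{doubling} fails for every amenable deck group of superpolynomial growth. Since the decay of $a$ is unknown for a general group, we estimate the integrand in \eqref{C} directly and prove that
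\begin{equation}\label{bridge}
a(s)a(t-s)\le Cs^{-5/4}a(t)\qquad\text{for }1\le s\le t/2.
\end{equation}
For this we make an $h$-transform with a truncated Green function, at a spectral parameter that may lie \emph{above} $\lambda_0$. We then estimate the energy of the ratio of two such functions from above and from below.

Section \ref{secgraph} contains the discrete counterpart. For simple random walk on a transient vertex-transitive graph, let $u_n$ be the probability of a return at time $n$, let $f_n$ be the probability of a first return at time $n$, and let $\rho$ be the spectral radius. P. Tang \cite{Ta} conjectured that $f_n\simeq u_n$, and even that $f_n/u_n$ tends to an explicit constant. He checked this in examples, and he proved $f_n\ge cn^{-C}u_n$ when the graph has a closed transitive nonunimodular group of automorphisms. \textbf{Theorem \ref{thmgraph}} says that, on every transient vertex-transitive graph,
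\[
\frac{f_n}{u_n}\longrightarrow\Big(\sum_{j\ge0}u_j\rho^{-j}\Big)^{-2}>0.
\]

Our positive results use the log-convexity of $a$ and therefore the symmetry of $P$. We do not obtain a criterion for non-symmetric operators.

NOTATION. The letters $c,C$ stand for positive constants that may change from line to line, and $f\simeq g$ means $cf\le g\le Cf$. Convolution on $[0,\infty)$ is denoted by $*$, and $\|\cdot\|$ is the $L^2$ norm.

\section{A criterion for the equivalence of heat kernels}\label{seccrit}

In this section $P$ is subcritical, $\lambda_0(P)=0$, and $n=\dim M$. Completeness is not required. Fix $o\in M$ and put
\[
a(t)=p_{t+1}(o,o),\qquad q(t)=-a'(t)/a(t).
\]
By the spectral theorem, $a$ is non-increasing and log-convex on $[0,\infty)$, and $q$ decreases to $\lambda_0(P)=0$. Hence $a(t+t_0)\simeq a(t)$ for each fixed $t_0$, and
\begin{equation}\label{mono}
s\mapsto a(s)a(t-s)\quad\text{is non-increasing on }[0,t/2].
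\end{equation}
Subcriticality means that $a$ is integrable. We refer to \cite{Gr,GP} for the standard properties of heat kernels used below.

\subsection{$h$-transform and localization}

As $P\ge0$ and $M$ is non-compact, the equation $Ph=0$ has a positive solution. For $d\widetilde\mu=h^2d\mu$ we have $h^{-1}(P+V)h=-\Delta_{\widetilde\mu}+V$, and the corresponding heat kernels satisfy
\begin{equation}\label{doob}
p^V_t(x,y)=h(x)h(y)\widetilde p^{\,V}_t(x,y)
\end{equation}
(cf.\ \cite[Section 2.1]{GS}). The function $h$ does not depend on $V$, so this transformation affects neither \eqref{equiv} nor \eqref{C}. We may therefore assume that $P=-\Delta_\mu$. Let $X_t$ be the minimal diffusion generated by $\Delta_\mu$.

For continuous $V$ with compact support, the Feynman--Kac formula reads
\begin{equation}\label{FK}
\frac{p_t^V(x,y)}{p_t(x,y)}=\mathbb E^t_{x,y}\exp\Big(-\int_0^tV(X_s)\,ds\Big),
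\end{equation}
where $\mathbb E^t_{x,y}$ refers to the bridge of duration $t$ from $x$ to $y$. Given a continuous $W\ge0$ with compact support, define the product of two nonnegative kernels by
\[
(k\circ k')_t(x,y)=\int_0^t\!\int_Mk_s(x,z)W(z)k'_{t-s}(z,y)\,d\mu(z)\,ds.
\]
Expanding the exponential in \eqref{FK} gives
\begin{equation}\label{dyson}
p^{V-W}=\sum_{j\ge1}(p^V)^{\circ j}.
\end{equation}

Suppose that $P+V\ge0$ and that $K$ is compact. The local parabolic Harnack inequality, applied in each variable, gives $cp^V_{t-1/2}(o,o)\le p^V_t(x,y)\le Cp^V_{t+1}(o,o)$ for $x,y\in K$ and $t\ge1$. Since $p_t^V(o,o)$ is non-increasing,
\begin{equation}\label{local}
p^V_t(x,y)\simeq p^V_{t+1}(o,o)\qquad\text{for }x,y\in K,\ t\ge1.
\end{equation}

\begin{lemma}\label{lemloc}
Let $K$ be the closure of a smooth precompact domain containing $\operatorname{supp}V$. If $p_t^V(x,y)\simeq p_t(x,y)$ for $x,y\in K$ and $t\ge1$, then \eqref{equiv} holds.
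\end{lemma}

\begin{proof}
By \eqref{FK}, the kernels are comparable for $t\le1$ as well. Let $\sigma$ be the hitting time of $K$. Let $p^\Omega$ be the Dirichlet heat kernel of $\Omega=M\setminus K$, extended by zero. Since $V=0$ in $\Omega$, the strong Markov property gives
\[
p^V_t(x,y)=p^\Omega_t(x,y)+\mathbb E_x\big[p^V_{t-\sigma}(X_\sigma,y);\,\sigma<t\big],
\]
and the same identity holds for $p$. This extends the comparison from $K\times K$ to $M\times K$, and by symmetry to $K\times M$. A second application extends it to $M\times M$.
\end{proof}

From now on $K$ is a set as in Lemma \ref{lemloc} that contains $o$ and the supports of the potentials under consideration.

\begin{prop}\label{proppos}
Let $V\ge0$ be continuous, compactly supported and not identically zero. The following are equivalent:
\begin{enumerate}
\item[(a)] $a*a\le Ca$;
\item[(b)] the estimate \eqref{equiv} holds;
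\item[(c)] $\liminf_{t\to\infty}p^V_t(o,o)/p_t(o,o)>0$.
\end{enumerate}
Moreover, {\rm(a)} implies that, for any $W$ as above,
\begin{equation}\label{3k}
p\circ p\le Cp\qquad\text{on }K\times K\times(0,\infty).
\end{equation}
\end{prop}

\begin{proof}
Assume (a). In the integral defining $p\circ p$, the times with $s\le1$ or $t-s\le1$ contribute at most $2(\sup W)p_t(x,y)$, by the semigroup identity. Other times occur only if $t>2$. By \eqref{local} they contribute at most $C(a*a)(t)\le Cp_t(x,y)$. This proves \eqref{3k}.

With $W=V$, Jensen's inequality in \eqref{FK} gives $p\ge p^V\ge p\exp(-(p\circ p)/p)\ge cp$ on $K\times K$. Thus (b) follows from Lemma \ref{lemloc}. Clearly (b) implies (c).

Assume (c). By \eqref{dyson} with $W=V$, we have $p\ge p^V\circ p^V$. Hence, by \eqref{local},
\[
a(t)\ge p_{t+2}(o,o)\ge c\int_1^{t+1}a(s)a(t+2-s)\,ds\ge c\,(a*a)(t).\qedhere
\]
\end{proof}

\subsection{Convolution powers}

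Inequality \eqref{3k} is a local form of the $3k$-inequality of \cite{FKP,GP}. It controls the series \eqref{dyson} for small $W$. To reach all subcritical perturbations we use the next lemma. It is a variant of the classical estimates for subexponential distributions (cf.\ \cite{CNW}), which rest on the stronger hypothesis $(a*a)/a\to2\int a$.

\begin{lemma}\label{lemconv}
Assume \eqref{C}. Then $a*a\le Ca$. Moreover, if $0\le\varphi\le Ca$ and $\int_0^\infty\varphi<1$, then $\sum_{j\ge1}\varphi^{*j}\le C'a$.
\end{lemma}

\begin{proof}
Choose $T\ge2$ for which the upper limit in \eqref{C} is less than $1$. By \eqref{mono}, for large $t$,
\[
(a*a)(t)\le T\int_0^{t/T}a(s)a(t-s)\,ds\le T\big(Ta(0)+1\big)a(t).
\]
For bounded $t$ the first claim is obvious.

Next fix $\varepsilon>0$ with $\vartheta:=\int\varphi+2\varepsilon<1$. By \eqref{C} and because $q(t)\to0$, there are $T\ge2$ and $t_0\ge T^2$ such that, for $t\ge t_0$,
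\[
\int_T^{t/T}\varphi(s)a(t-s)\,ds\le\varepsilon a(t),\qquad a(t-T)\le(1+\varepsilon)a(t).
\]
Hence the function $\bar a(t)=a(t+t_0)\simeq a(t)$ satisfies
\[
\int_0^{t/T}\varphi(s)\bar a(t-s)\,ds\le\vartheta\,\bar a(t)\qquad\text{for all }t\ge0.
\]
If $s_1+\dots+s_j=t$ and $s_i\ge0$, then at least $j-T$ of the $s_i$ are at most $t/T$. The integrand of $\varphi^{*j}(t)$ is symmetric in the $s_i$, so
\[
(j-T)\,\varphi^{*j}(t)\le j\int_0^{t/T}\varphi(s)\varphi^{*(j-1)}(t-s)\,ds.
\]
The numbers $m_j=\sup(\varphi^{*j}/\bar a)$ are finite by the first claim. We have shown that $m_j\le\frac{j\vartheta}{j-T}m_{j-1}$ for $j>T$. Therefore $\sum m_j<\infty$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thmcrit}
Let $P$ be subcritical with $\lambda_0(P)=0$. The following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{equiv} holds for every $V\in C_0^\infty(M)$ such that $P+V$ is subcritical;
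\item[(ii)] $\sup_{t\ge1}p_t^{V}(o,o)/p_t(o,o)<\infty$ for every such $V$ with $V\le0$;
\item[(iii)] the function $a$ satisfies \eqref{C}.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(i). By Lemma \ref{lemconv} and Proposition \ref{proppos}, we have $p^V\ge p^{V_+}\ge cp$. In view of Lemma \ref{lemloc}, it remains to prove $p_t^V\le Ca(t)$ on $K\times K$ for $t\ge1$. Put $W=V_-$, which we may assume to be nonzero, and $k=p^{V_+}\le p$. Then $p^V=\sum_jk^{\circ j}$. Define
\[
\varphi_j(t)=\Big(\int W d\mu\Big)\sup_{K\times K}k^{\circ j}_t,\qquad
r_j(t)=\iint W(x)k^{\circ j}_t(x,y)W(y)\,d\mu(x)\,d\mu(y).
\]
Clearly $\varphi_{i+j}\le\varphi_i*\varphi_j$. By \eqref{3k}, $k^{\circ j}\le C^jp$ on $K\times K$. For $t\le1$ we also have $k_t^{\circ j}\le(t\sup W)^{j-1}p_t\le C_jt^{j-1-n/2}$ on $K\times K$. Hence
\[
\varphi_j\le C_ja\quad\text{on }(0,\infty)\qquad\text{for }j\ge m:=n+1.
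\]
It follows that $\varphi_{j+2m}\le C\,a*r_j*a$, with $C$ independent of $j$.

Since $P+V$ is subcritical, \eqref{local} gives $\sum_j\int_0^\infty r_j<\infty$. Thus $\int\varphi_j\to0$, and we can fix $l\ge m$ with $\int\varphi_l<1$. Lemma \ref{lemconv} now yields
\[
\sum_{j\ge m}\varphi_j\le\sum_{j=m}^{m+l-1}\Big(\varphi_j+\varphi_j*\sum_{i\ge1}\varphi_l^{*i}\Big)\le Ca.
\]
The terms $k^{\circ j}$ with $j<m$ are bounded by $Cp$, and (i) follows.

(ii)$\Rightarrow$(iii). Suppose that \eqref{C} fails. The upper limit in \eqref{C} is non-increasing in $T$, so it exceeds some $\delta>0$ for all $T$.

Take a nonzero $W\ge0$ in $C_0^\infty(M)$, and let $G$ be the Green operator of $P$. The operator $\mathcal K=\sqrt WG\sqrt W$ is nonnegative and preserves positivity. It is compact, since its kernel is weakly singular and compactly supported. Normalize $W$ so that $\mathcal K$ has norm $1$. For $\frac12\le z<1$ put
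\[
r(t)=\iint W(x)p^{-zW}_t(x,y)W(y)\,d\mu(x)\,d\mu(y).
\]
By \eqref{dyson}, $\int_0^\infty r=\sum_{j\ge1}z^{j-1}\langle\mathcal K^j\sqrt W,\sqrt W\rangle$. This is finite, so $P-zW$ is subcritical. It tends to infinity as $z\to1$, because $\mathcal K$ has a nonnegative eigenfunction with eigenvalue $1$, and this eigenfunction is not orthogonal to $\sqrt W$.

Let $c_0>0$ be such that $p_s\ge4c_0a(s)$ on $K\times K$ for $s\ge1$. Fix $z$ and $T_0\ge1$ so that $r_0=r1_{[0,T_0)}$ has integral $\Lambda>1/(c_0\delta)$. Let $j\ge1$ and $T\ge\max(T_0,2j)$.

By \eqref{dyson}, $r(t)$ is a sum of integrals over finite sequences of time increments with sum $t$. Keep only the sequences that consist of $j+2$ nonempty blocks, each of total length less than $T_0$, separated by $j+1$ single increments of length at least $T$. A sequence has at most one such decomposition. Each separating increment $s$ contributes $z^2p_s\ge c_0a(s)$. Hence
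\[
r\ge c_0^{j+1}\,r_0^{*(j+2)}*\big(a1_{[T,\infty)}\big)^{*(j+1)}.
\]
Restrict the first $j$ separating increments $s_1,\dots,s_j$ to $[T,t/T]$. For large $t$, the last one then lies between $T$ and $t-\sum s_i$. By log-convexity,
\[
\frac{a(t-\sum s_i)}{a(t)}\ge\prod_{i=1}^j\frac{a(t-s_i)}{a(t)}.
\]
We conclude that $\limsup_{t\to\infty}r(t)/a(t)\ge c_0\Lambda^2(c_0\Lambda\delta)^j$ for every $j$. So this upper limit is infinite. By \eqref{local}, this contradicts (ii) for $V=-zW$.
\end{proof}

\begin{rem}
In (ii) we have $0\le P+V\le P$, and so $\lambda_0(P+V)=0$. Thus the criterion stays the same if $\lambda_0(P+V)=0$ is added to the hypotheses of (i), as in the conjecture.
\end{rem}

\begin{cor}\label{corrough}
Let $P$ be subcritical with $\lambda_0(P)=0$. Then $P$ is stable if one of the following holds for large $t$:
\begin{itemize}
\item the doubling condition \eqref{doubling};
\item $ce^{-Ct^\beta}\le a(t)\le Ct^{-1/(1-\beta)}$ for some $\beta\in(0,1)$.
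\end{itemize}
\end{cor}

\begin{proof}
In the first case, the upper limit in \eqref{C} is at most $C\int_T^\infty a$.

In the second case, $q(t)\le t^{-1}\log(a(0)/a(t))\le Ct^{\beta-1}$. Put $s_0=t^{1-\beta}$, with $t$ large. For $s\le s_0$ we have $a(t-s)\le e^{s_0q(t/2)}a(t)\le Ca(t)$. For $s_0\le s\le t/2$, \eqref{mono} gives $a(s)a(t-s)\le Ca(s_0)a(t)\le Ca(t)/t$. So the upper limit in \eqref{C} is at most $C\int_T^\infty a+C/T$.
\end{proof}

\begin{rem}
The second condition covers the models with decay $\exp(-ct^{\alpha/(2-\alpha)})$, $0<\alpha<1$, which are mentioned in \cite[Section 2]{GP} as violating \eqref{doubling}. A hypothesis of the same kind was used for random walk bridges by I. Benjamini, R. Izkovsky and H. Kesten \cite{BIK}.
\end{rem}

\section{A counterexample on models with two ends}\label{secmodel}

Let $M=\mathbb R\times\mathbb S^{n-1}$, $n\ge2$, carry the metric $dr^2+\psi^2(r)d\theta^2$ and its Riemannian measure. Write $S=\psi^{n-1}$, so that $\Delta r=S'/S$. Fix a point $o$ with $r(o)=0$.

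We start from the end $S(r)=e^{-r}$, which is the case $\alpha=1$ in \cite{GS}, or from the end $S(r)=e^{r}$, and insert cylinders at widely separated places. Separated scales were used by G. Kozma \cite{Ko}, and a warped product with two ends by B. Li \cite{Li}, to disprove a different statement, the strong ratio limit property.

\begin{thm}\label{thmmodel}
For every $n\ge2$ there is a complete non-parabolic model $M$ with two ends and bounded curvature that has the following property. For every nonzero $V\ge0$ in $C_0^\infty(M)$, the operators $-\Delta$ and $-\Delta+V$ are subcritical with $\lambda_0=0$, and
\begin{equation}\label{fail}
\liminf_{t\to\infty}\frac{p^V_t(o,o)}{p_t(o,o)}=0,\qquad
\limsup_{t\to\infty}\frac{p^{-V}_t(o,o)}{p_t(o,o)}=\infty.
\end{equation}
One can arrange either that $M$ has bounded geometry or that the end $\{r>0\}$ has finite volume.
\end{thm}

\begin{proof}
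Fix $\kappa\in\{-1,1\}$. Let $M_0$ be a model with $S(0)=1$ and $|S'/S|\le1$, such that $S'/S=-1$ for $r\le0$ and $S'/S=\kappa$ for $r\ge1$. Put $R_1=1$. Given $M_{j-1}$ and $R_j$, define $M_j$ by multiplying $S'/S$ by a smooth function with values in $[0,1]$ that vanishes on $[R_j+1,R_j+j+7]$ and equals $1$ outside $[R_j,R_j+j+8]$. We take the derivatives of these functions to be bounded uniformly in $j$. Let us explain how to choose $R_{j+1}>R_j+j+8$.

Outside a compact set, $\Delta r$ equals $1$ or $-1$ on each end of $M_j$. For test functions $\phi$ supported in such a region,
\[
\|\phi\|^2=\Big|\int\phi^2\Delta r\,d\mu\Big|\le2\|\phi\|\|\nabla\phi\|.
\]
So the essential spectrum of $M_j$ lies in $[\frac14,\infty)$. On the other hand, $M_j$ contains a cylinder of length $j+6$, whence $\lambda:=\lambda_0(M_j)\le\pi^2/(j+6)^2<\frac14$. Therefore $\lambda$ is an eigenvalue with a positive eigenfunction, and $e^{\lambda t}a(t)$ has a positive limit. In particular, there is $t_j$ such that on $M_j$
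\begin{equation}\label{violate}
t_j\,a(t_j)^2>j\,a(2t_j).
\end{equation}

Consider any model that coincides with $M_j$ on $\Omega=\{r<R\}$. The function $p_t(o,\cdot)-p^\Omega_t(o,\cdot)$ is a nonnegative solution of the heat equation in $\Omega$. The Harnack inequality near $o$ gives, for $t\ge1$,
\[
0\le p_t(o,o)-p_t^\Omega(o,o)\le C\,\mathbb P_o(X\text{ reaches }\{r=R\}\text{ by time }t+1).
\]
Both $p^\Omega$ and the right-hand side depend only on $M_j$ and $R$. The right-hand side tends to $0$ as $R\to\infty$, because the drift $\Delta r$ is bounded. Hence, if $R_{j+1}$ is large enough, \eqref{violate} holds on every model that agrees with $M_j$ on $\{r<R_{j+1}\}$.

Let $M$ be the limit of the models $M_j$. It is complete and has bounded curvature. It is non-parabolic because $\int_{-\infty}^0dr/S<\infty$. For $\kappa=1$ it has bounded geometry. For $\kappa=-1$ the end $\{r>0\}$ has finite volume if the $R_j$ grow fast enough. The long cylinders show that $\lambda_0(-\Delta)=\lambda_0(-\Delta+V)=0$, and $-\Delta+V$ is subcritical since $p^V\le p$.

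By \eqref{mono} and \eqref{violate}, $(a*a)(2t_j)\ge2t_ja(t_j)^2>2j\,a(2t_j)$ on $M$. Proposition \ref{proppos} gives the first relation in \eqref{fail}. The second follows from $p^2\le p^Vp^{-V}$, which is the Cauchy--Schwarz inequality in \eqref{FK}.
\end{proof}

\section{Coverings of compact manifolds}\label{seccover}

\subsection{Setting and main theorem}

\begin{defin}
Let a discrete group $\Gamma$ act freely and properly on $(M,\mu)$ by measure-preserving isometries, with $M/\Gamma$ compact. We call $P=-\Delta_\mu+U$ \emph{periodic} if $U$ is $\Gamma$-invariant.
\end{defin}

\begin{thm}\label{thmcover}
Let $P$ be periodic and subcritical, with $\lambda_0(P)=0$. Then \eqref{bridge} holds. Consequently, \eqref{equiv} holds for every $V\in C_0^\infty(M)$ such that $P+V$ is subcritical.
\end{thm}

Let $h$ be the lift of the positive principal eigenfunction of $P$ on $M/\Gamma$. The $h$-transform turns $P$ into $-\Delta_{\widetilde\mu}-\lambda$, where $\widetilde\mu$ is periodic and $\lambda=\lambda_0(-\Delta_{\widetilde\mu})\ge0$. The manifold $(M,\widetilde\mu)$ is non-parabolic, since $P$ is subcritical. Inequality \eqref{bridge} is preserved if $a$ is multiplied by an exponential or replaced by a comparable function.

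For the rest of this section we may therefore let $p_t$ be the heat kernel of $\Delta=\Delta_\mu$ on a non-parabolic covering, and redefine
\[
a(t)=\int_Dp_{t+1}(x,x)\,d\mu(x),\qquad q(t)=-a'(t)/a(t),
\]
where $D$ is a precompact fundamental domain. Again $q(t)$ is positive and non-increasing.

By periodicity, the local Harnack and gradient estimates are uniform. Thus, for $t\ge1$, $y\in M$ and $d(x,x')\le1$,
\begin{equation}\label{harnack}
p_t(x,y)+|\nabla_xp_t(x,y)|\le Cp_{t+1}(x',y),\qquad p_t(x,y)\le Cp_t(x,x)\simeq a(t).
\end{equation}
Also $\mu(B(x,1))\simeq1$ and $\mu(B(x,r))\le Ce^{Cr}$. We need one consequence of the theorems of Gromov and Varopoulos.

\begin{lemma}[\cite{VSC}, \cite{SC}]\label{lemdich}
Either $\Gamma$ has polynomial growth of an integer degree $d$ and $a(t)\simeq(1+t)^{-d/2}$, or $a(t)\le C_mt^{-m}$ for every $m>0$.
\end{lemma}

\subsection{Truncated Green functions}

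Fix $N\ge32$ and put
\[
q=q(N),\qquad k_t=e^{qt}p_t,\qquad b(t)=e^{qt}a(t).
\]
Then $b$ is non-increasing on $[0,N]$, and $b(t+1)\simeq b(t)$ because $q\le q(0)$. For $4\le L\le N/8$ define
\begin{gather*}
g(x,y)=\int_1^Lk_t(x,y)\,dt,\qquad\widehat g(x,y)=\int_1^{3L}k_t(x,y)\,dt,\\
\gamma=\int_0^Lb(s)\,ds,\qquad A=\int_0^Ls\,b(s)\,ds.
\end{gather*}
We write $g_x=g(x,\cdot)$ and $\nu(x)=\|g_x\|$. All constants below are independent of $N$ and $L$.

We have $\gamma\ge c$, $A\ge c$ and $g\le CL$, and $\|k_t(x,\cdot)\|\le C$ for $1\le t\le4L$. By \eqref{harnack} and the monotonicity of $b$,
\begin{equation}\label{nu}
\nu(x)^2\simeq\int_1^L\!\!\int_1^Lb(s+t)\,ds\,dt\simeq A.
\end{equation}

\begin{lemma}\label{lemhit}
For all $x,y,w\in M$ we have $g(x,w)g(w,y)\le C\gamma\,\widehat g(x,y)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the hitting time of $B=\overline{B(w,1)}$, and put $\eta=\mathbb E_x[e^{q\sigma};\sigma\le L+1]$. By \eqref{harnack} and the strong Markov property,
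\[
g(x,w)\le C\int_0^{L+1}\!\!\int_Bk_t(x,\cdot)\,d\mu\,dt\le C\eta\sup_{z\in B}\int_0^{L+1}\!\!\int_Bk_t(z,\cdot)\,d\mu\,dt\le C\eta\gamma.
\]
Since $2L+2\le3L$, the same two facts give
\[
\widehat g(x,y)\ge\mathbb E_x\Big[e^{q\sigma}\int_2^{L+1}k_t(X_\sigma,y)\,dt;\,\sigma\le L+1\Big]\ge c\eta\,g(w,y).\qedhere
\]
\end{proof}

The next lemma uses the wave equation method of \cite{CGT}. The operator $\Delta+q$ may have positive spectrum, and we control that part by the bound on $b$ up to time $N$.

\begin{lemma}\label{lemtail}
Let $R=L^{2/3}$ and $\tau=e^{-R}\sup g$. Then $\|\min(g_x,\tau)\|\le CL^{-3}$ for all $x\in M$.
\end{lemma}

\begin{proof}
Put $H=\Delta+q$ and $\phi=1_{B(x,1)}$. By \eqref{harnack}, $g_x\le C\int_2^{L+1}e^{tH}\phi\,dt$. We have
\[
e^{tH}\phi=\frac1{\sqrt{4\pi t}}\int_{\mathbb R}e^{-\xi^2/4t}\cosh(\xi\sqrt H)\phi\,d\xi.
\]
Here $\cosh(\xi\sqrt\lambda)$ is an entire function of $\lambda$. The function $\cosh(\xi\sqrt H)\phi$ solves $\partial_\xi^2v=Hv$, so by finite propagation speed it is supported in $\overline{B(x,1+|\xi|)}$. For all real $\lambda$,
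\[
|\cosh(\xi\sqrt\lambda)|\le1+e^{\xi^2/16L}e^{4L\lambda}.
\]
Since $\|e^{4LH}\phi\|\le C$, it follows that $\|\cosh(\xi\sqrt H)\phi\|\le Ce^{\xi^2/16L}$. For $t\le2L$ we have $\xi^2/16L\le\xi^2/8t$. Hence, for $r>0$,
\[
\|1_{M\setminus B(x,r+1)}\,g_x\|\le CLe^{-r^2/32L}.
\]
Therefore $\|\min(g_x,\tau)\|\le CLe^{-R+Cr}+CLe^{-r^2/32L}$. Now take $r=L^{3/5}$.
\end{proof}

\subsection{The energy estimate}

A critical operator has a unique positive solution up to a factor, and on a group this is hard to reconcile with translation invariance. This observation goes back to Y. Guivarc'h \cite{Gu}. The following proposition may be viewed as a quantitative version of it in finite time.

\begin{prop}\label{propenergy}
For $4\le L\le N/8$ we have $qA\le C\gamma L^{2/3}$.
\end{prop}

\begin{proof}
For $x,y\in M$ consider the vector field $J=g_y\nabla g_x-g_x\nabla g_y$, and denote its argument by $w$. Put
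\[
I=\iiint|J|^2\,d\mu(x)\,d\mu(y)\,d\mu(w),
\]
where one variable ranges over $D$ and the other two over $M$. By $\Gamma$-invariance, it does not matter which variable is restricted to $D$. Let $R$ and $\tau$ be as in Lemma \ref{lemtail}. Write $I=I_1+I_2$, where $I_1$ is the integral over the set on which $|\log(g_x/g_y)|<R$.

\textbf{Step 1. Upper bound for $I_1$.} Fix $x$ and $y$. Make the $h$-transform with $h=g_y$, and put $v=g_x/g_y$. Then $J=h^2\nabla v$, and
\[
h^2\Delta_{\widetilde\mu}v=\operatorname{div}_\mu J=g_y(\Delta+q)g_x-g_x(\Delta+q)g_y.
\]
We have $(\Delta+q)g_x=k_L(x,\cdot)-k_1(x,\cdot)$, whose absolute value is at most $e_x:=k_L(x,\cdot)+k_1(x,\cdot)$.

Apply the Green formula on $(M,\widetilde\mu)$ to $v$ and the truncation of $\log v$ at the levels $\pm R$. This is justified by cutoff functions, since $M$ is complete and both $J$ and $\operatorname{div}_\mu J$ are $\mu$-integrable. We obtain
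\[
\int_{\{|\log v|<R\}}\frac{|J|^2}{g_xg_y}\,d\mu=\int_{\{|\log v|<R\}}\frac{|\nabla v|^2}{v}\,d\widetilde\mu\le R\int_M(g_ye_x+g_xe_y)\,d\mu.
\]
By Lemma \ref{lemhit}, $g_xg_y\le C\gamma\,\widehat g(x,y)$ everywhere on $M$. Multiply the last inequality by $\gamma\,\widehat g(x,y)$ and integrate over $x\in D$ and $y\in M$. The semigroup identity and the monotonicity of $b$ give
\[
I_1\le C\gamma R\int_1^{3L}\!\!\int_1^L\big(b(s+t+1)+b(s+t+L)\big)\,ds\,dt\le C\gamma RA.
\]

\textbf{Step 2. Upper bound for $I_2$.} On the remaining set we have $g_x(w)\le\tau$ or $g_y(w)\le\tau$. By symmetry it suffices to treat the first case. We use
\[
|J|^2\le(g_x^2+|\nabla g_x|^2)(g_y^2+|\nabla g_y|^2).
\]
For fixed $w$, the integral of the second factor in $y$ is at most $CL^2$, by \eqref{harnack}. For the first factor, $\|\Delta g_x\|\le CL$ and Lemma \ref{lemtail} give
\[
\int_{\{g_x\le\tau\}}(g_x^2+|\nabla g_x|^2)\,d\mu\le\|\min(g_x,\tau)\|^2-\int_M\min(g_x,\tau)\Delta g_x\,d\mu\le CL^{-2}.
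\]
Thus $I_2\le C$, and altogether $I\le C\gamma RA$.

\textbf{Step 3. Lower bound for $I$.} The map $w\mapsto g_w\in L^2$ is smooth, and $\nu$ is smooth, positive and periodic. Expanding the square, we find
\[
\iint|J(w)|^2\,d\mu(x)\,d\mu(y)=2\nu(w)^2E(w),\qquad E(w):=\int_M|\nabla_wg(w,y)|^2d\mu(y)-|\nabla\nu(w)|^2.
\]
In particular $E\ge0$. Compute $\Delta(\nu^2)$ in two ways, using $\Delta_wg(w,y)=\Delta_yg(w,y)$. This gives
\[
E(w)=\nu(w)\Delta\nu(w)+\langle-\Delta g_w,g_w\rangle.
\]
The last term is nonnegative, and $\int_D\Delta\nu\,d\mu=0$ by periodicity. Using \eqref{nu} twice, we obtain
\[
I\ge cA^{3/2}\int_D\frac E\nu\,d\mu=cA^{3/2}\int_D\frac{\langle-\Delta g_w,g_w\rangle}{\nu(w)}\,d\mu(w)\ge cA\int_D\langle-\Delta g_w,g_w\rangle\,d\mu(w).
\]
Since $-a'\ge qa$ on $[0,N]$, the last integral equals
\[
-\int_1^L\!\!\int_1^Le^{q(s+t)}a'(s+t-1)\,ds\,dt\ge q\int_D\nu^2d\mu\ge cqA.
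\]
Hence $cqA^2\le I\le C\gamma RA$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcover}]
We first show that
\begin{equation}\label{pitman}
a(N)e^{Nq(N)}\le CN^{-5/4}\qquad\text{for }N\ge1.
\end{equation}
We may assume that $N\ge32$. In the first case of Lemma \ref{lemdich}, non-parabolicity forces $d\ge3$. Then \eqref{pitman} follows from $Nq(N)\le2\log\big(a(N/2)/a(N)\big)\le C$.

In the second case we have $a(t)\le Ct^{-15}$. Let $4\le L\le N/8$. If $q\le L^{-1/12}$, then
\[
b(L)\le b(L^{1/12})\le e\,a(L^{1/12})\le CL^{-5/4}.
\]
If $q>L^{-1/12}$, then Proposition \ref{propenergy} gives $L^2b(L)\le2A\le C\gamma L^{3/4}$. In both cases
\[
b(L)\le CL^{-5/4}\int_0^Lb(s)\,ds.
\]
Since $L^{-5/4}$ is integrable at infinity, Gronwall's lemma shows that $\int_0^{N/8}b\le C$. Therefore $b(N)\le b(N/8)\le CN^{-5/4}$, which is \eqref{pitman}.

For $1\le s\le t/2$, the monotonicity of $q$ gives $a(t-s)\le e^{sq(s)}a(t)$. So \eqref{pitman} with $N=s$ yields \eqref{bridge}. This implies \eqref{C}, and Theorem \ref{thmcrit} completes the proof.
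\end{proof}

\begin{rem}
The integrability of $a(s)e^{sq(s)}$, which we used in the last step, is the analogue for densities of E. Pitman's test for subexponentiality \cite{Pi}.
\end{rem}

\section{First return probabilities on vertex-transitive graphs}\label{secgraph}

Consider a connected, locally finite, vertex-transitive graph. Let $\Pi$ be the transition operator of its simple random walk, let $\rho$ be the norm of $\Pi$ on $\ell^2$, and put $u_n=\Pi^n(o,o)$. Let $f_n$ be the probability that the first return to $o$ occurs at time $n$. Passing from $u_n$ to $f_n$ amounts to killing the walk at one vertex, which is a compact perturbation.

\begin{thm}\label{thmgraph}
If the walk is transient, then $G=\sum_{j\ge0}u_j\rho^{-j}$ is finite and
\[
\lim_{n\to\infty}\frac{f_n}{u_n}=\frac1{G^2}.
\]
If the graph is bipartite, the limit is taken along even $n$.
\end{thm}

The sequence $a_n=u_{2n}$ is non-increasing and log-convex. As in Lemma \ref{lemdich}, either $a_n\simeq(1+n)^{-d/2}$ with an integer $d\ge3$, or $a_n$ decays faster than any power (see \cite[Sections 5 and 14]{Wo}).

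\begin{lemma}\label{lemgraph}
If the walk is transient, then $a_N(a_N/a_{N+1})^N\le CN^{-5/4}$ for all $N\ge1$.
\end{lemma}

\begin{proof}
The polynomial case follows from log-convexity as before, so assume that $a_n\le Cn^{-15}$. Put
\[
Q=\Pi^2,\qquad\theta=e^q=a_N/a_{N+1},\qquad k_n=(\theta Q)^n,\qquad b_n=\theta^na_n.
\]
Then $1\le\theta\le1/a_1$. For $n\le N$ the sequence $b_n$ is non-increasing, and $k_n(x,y)\le b_n\le1$. Fix an integer $m\ge2$ such that $\alpha^2\le m\log\cosh\alpha$ whenever $\cosh\alpha\le1/a_1$. For an integer $1\le L\le N/2m$ define
\[
g=\sum_{n<L}k_n,\qquad\widehat g=\sum_{n<2L}k_n,\qquad\gamma=\sum_{n<L}b_n,\qquad A=\|g_x\|^2=\sum_{i,j<L}b_{i+j},
\]
where the sums start at $0$. Put $R=L^{2/3}$ and $\tau=Le^{-R}$. Note that $g\le L$ and $(\theta Q-1)g=k_L-k_0$.

Write $w\sim w'$ if $Q(w,w')>0$; in that case $Q(w,w')\ge c$. Decomposing paths at their first visit to $w$, we obtain
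\begin{equation}\label{dhit}
g(x,w)g(w',y)\le C\gamma\,\widehat g(x,y)\qquad\text{for }w\sim w'.
\end{equation}

\textbf{Step 1. Small values of $g$.} We use Carne's identity \cite{Ca}
\[
\lambda^n=\sum_{j=0}^n\mathbb P(|\xi_n|=j)\,T_j(\lambda),
\]
where $\xi_n$ is the simple random walk on $\mathbb Z$ and $T_j$ are the Chebyshev polynomials. From $T_j(\cosh\alpha)=\cosh j\alpha$ and the choice of $m$,
\[
|T_j(\lambda)|\le1+e^{j^2/4L}\lambda^{mL}\qquad\text{for }0\le\lambda\le\theta.
\]
As $b_{2mL}\le1$, the function $T_j(\theta Q)\delta_x$ has norm at most $2e^{j^2/4L}$. It is supported within distance $2j$ of $x$. For $n<L$ we have $\mathbb P(|\xi_n|=j)\le2e^{-j^2/2L}$. So the part of $g_x$ at distance greater than $2r$ from $x$ has norm at most $4L^2e^{-r^2/4L}$. Taking $r=L^{3/5}$ as in Lemma \ref{lemtail}, we see that the symmetric kernel $\varepsilon=\min(g,\tau)+k_L$ satisfies $\|\varepsilon(x,\cdot)\|\le C$.

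If $w\sim w'$, then $g_z(w')\le CQg_z(w)\le C\big(g_z(w)+k_L(z,w)\big)$. Hence, for $w\sim w'$,
\begin{equation}\label{dsmall}
\min\big(g_z(w),g_z(w')\big)\le\tau\quad\Longrightarrow\quad g_z(w)+g_z(w')\le C\big(\varepsilon(z,w)+\varepsilon(z,w')\big).
\end{equation}

\textbf{Step 2. Upper bound for the energy.} Fix $x$ and put
\[
J=g_x(w)g_y(w')-g_x(w')g_y(w),\qquad I=\sum_{y,w,w'}Q(w,w')J^2.
\]
Call a triple $(y,w,w')$ with $w\sim w'$ \emph{good} if all four values of $g$ in $J$ exceed $\tau$. For the other triples, use
\[
|J|\le\big(g_x(w)+g_x(w')\big)\big(g_y(w)+g_y(w')\big)
\]
and apply \eqref{dsmall} with $z=x$ or $z=y$. Summing first over $y$ and then over $w,w'$, we see that these triples contribute at most $CA$ to $I$.

For fixed $y$, let $\Phi$ be the truncation of $\log(g_x/g_y)\in[-\infty,\infty]$ at the levels $\pm R$, with $\Phi=0$ where both functions vanish. Put $e_x=(k_0+k_L)(x,\cdot)$. Summation by parts gives
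\[
\frac12\sum_{w,w'}Q(w,w')J\big(\Phi(w)-\Phi(w')\big)=\langle\Phi,\,g_xQg_y-g_yQg_x\rangle\le R\big(\langle g_x,e_y\rangle+\langle g_y,e_x\rangle\big).
\]
Every term on the left is nonnegative. For a good triple, \eqref{dhit} and the inequality $(s-t)\log(s/t)\ge(s-t)^2/\max(s,t)$ give
\[
J^2\le C\gamma\,\widehat g(x,y)\,J\big(\Phi(w)-\Phi(w')\big).
\]
Summing over $y$, we conclude that
\[
I\le CA+C\gamma R\sum_{i<2L,\ j<L}(b_{i+j}+b_{i+j+L})\le C\gamma RA.
\]

\textbf{Step 3. Lower bound for the energy.} By transitivity, $\|g_w\|^2=A$ for all $w$. Since $\langle g_w,g_{w'}\rangle\ge0$, expanding the square gives
\[
\sum_yJ^2\ge\big(g_x(w)^2+g_x(w')^2\big)\big(A-\langle g_w,g_{w'}\rangle\big).
\]
Moreover,
\[
\sum_{w'}Q(w,w')\langle g_w,g_{w'}\rangle=\theta^{-1}\sum_{i,j<L}b_{i+j+1}\le A/\theta.
\]
Hence $I\ge2(1-1/\theta)A^2\ge cqA^2$, and so $qA\le C\gamma L^{2/3}$.

\textbf{Step 4. Conclusion.} If $q>L^{-1/12}$, then $L^2b_{2L}\le A\le C\gamma L^{3/4}$. Otherwise $b_{2L}\le e\,a_{\lfloor L^{1/12}\rfloor}\le CL^{-5/4}$. Taking $L=\lfloor n/2\rfloor$, we get
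\[
b_n\le Cn^{-5/4}\sum_{i<n}b_i\qquad\text{for }2\le n\le N/m.
\]
Since $\prod_n(1+Cn^{-5/4})<\infty$, these partial sums are bounded independently of $N$. Thus $b_N\le b_{\lfloor N/m\rfloor}\le CN^{-5/4}$.
\end{proof}

The last part of the argument is in the spirit of \cite{CNW}.

\begin{proof}[Proof of Theorem \ref{thmgraph}]
In the bipartite case all times below are even, and log-convexity gives $u_{n+2}/u_n\to\rho^2$.

Otherwise choose an odd $l$ with $u_l>0$. The symmetric operator $\Pi^l-u_l$ has nonnegative entries, so its norm equals the top of its spectrum, which is $\rho^l-u_l$. Hence $-\rho$ is not in the spectrum of $\Pi$, and the spectral theorem gives $u_{n+1}/u_n\to\rho$.

In both cases $u_{n-j}/u_n\to\rho^{-j}$ for each $j$, and $u_n\simeq a_{\lfloor n/2\rfloor}$ for large $n$. By log-convexity and Lemma \ref{lemgraph},
\[
\frac{a_ja_{n-j}}{a_n}\le a_j\Big(\frac{a_j}{a_{j+1}}\Big)^j\le Cj^{-5/4}\qquad\text{for }1\le j\le n/2.
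\]
Consequently, for large $n$,
\begin{equation}\label{dbridge}
u_ju_{n-j}\le C(1+j)^{-5/4}u_n\qquad\text{for }0\le j\le n/2.
\end{equation}
Letting $n\to\infty$ shows that $G<\infty$.

Put $\mathcal U(z)=\sum u_nz^n$ and $\mathcal F(z)=\sum f_nz^n$. The renewal equation $1-\mathcal F=1/\mathcal U$ gives $\mathcal F'=(1-\mathcal F)^2\,\mathcal U'$. Let $c_j$ be the coefficients of $(1-\mathcal F)^2$. Since $f_j\le u_j$, \eqref{dbridge} implies that $|c_j|\le\sum_iu_iu_{j-i}\le Cu_j$ for large $j$. In particular, $\sum c_j\rho^{-j}$ converges absolutely, and its sum is $G^{-2}$. Comparing coefficients, we get
\[
\frac{f_n}{u_n}=\sum_{j=0}^n\Big(1-\frac jn\Big)c_j\frac{u_{n-j}}{u_n}.
\]
By \eqref{dbridge} and dominated convergence, the sum over $j\le n/2$ tends to $G^{-2}$. The sum over $j>n/2$ is bounded in absolute value by $Cn^{-1}\sum_{i\le n}i(1+i)^{-5/4}$, which tends to $0$.
\end{proof}

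\end{document}
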